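\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\q}{\varphi}
\newcommand{\ls}{\lesssim}
\newcommand{\F}{\dot F^{\alpha}_{p,q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Pe}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\wh}{\widehat}
\newcommand{\ep}{\varepsilon}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Characterisation using arbitrary kernels]{A Tauberian Characterisation of the Triebel-Lizorkin and Hardy Spaces using Arbitrary Kernels}
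\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask which finite measures characterise the space $\F$ through a continuous Littlewood-Paley function, and give necessary and sufficient conditions. If $1<p<\infty$ and $q\ge1$, the converse Littlewood-Paley inequality is equivalent to the Tauberian condition, with no smoothness, decay or cancellation assumed. For all $0<p<\infty$ and $0<q\le\infty$, the same equivalence holds for the area function whenever the direct inequality is true. If $q\le 2$, and either $p<1$ or $q\le1$, the direct inequality is decided by a single test function. In particular we find all kernels whose area function characterises $H^p$ for $0<p<1$, and we do the same for non-tangential maximal functions of approximate identities.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statements of main results}

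Our aim is to decide exactly which kernels can be used to define the Triebel-Lizorkin spaces $\F$ and the Hardy spaces $H^p$ on $\RR^n$. The kernel may be any finite measure, and the conditions we obtain are necessary as well as sufficient.

We first fix notation. Let $\wh h(\xi)=\int h(x)e^{-ix\cdot\xi}dx$, $h_t=t^{-n}h(\cdot/t)$, and $h_{(k)}=h_{2^{-k}}$ for $k\in\ZZ$. The support of $\wh h$ is called the spectrum of $h$, and $\s_0$ denotes the Schwartz functions whose spectrum is a compact subset of $\RR^n\setminus\{0\}$. Fix $\q\in\s_0$ with spectrum in $\{\frac12\le|\xi|\le2\}$ and $\sum_k\wh\q(2^{-k}\xi)^2=1$ for $\xi\ne0$. Fix also $\Phi\in\s$ with $\wh\Phi=1$ for $|\xi|\le1$ and $\wh\Phi=0$ for $|\xi|\ge2$. For $\alpha\in\RR$, $0<p<\infty$ and $0<q\le\infty$,
$$\|f\|_{\F}=\big\|(2^{k\alpha}\q_{(k)}*f)_k\big\|_{L^p(\ell^q)},\qquad \|f\|_{H^p}=\Big\|\sup_{t>0}|\Phi_t*f|\Big\|_p .$$
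The Besov quasi-norm of $\dot B^\alpha_{q,q}$ is the first expression with $p=q$, where $q=\infty$ is allowed. Modulo polynomials $\dot F^0_{p,2}=H^p$, which is $L^p$ when $p>1$.

Peetre \cite{P} showed that $\F$ does not depend on $\q$. For Schwartz kernels $\psi$, Bui, Paluszy\'nski and Taibleson \cite{BPT1,BPT2} (see also \cite{R}) found that the relevant hypotheses are a moment condition and the \emph{Tauberian condition}
\begin{equation}\tag{T}
\text{for every $\xi\ne0$ there is $t>0$ with $\wh\psi(t\xi)\ne0$.}
\end{equation}
Bui and Candy \cite{BC} looked for nearly minimal conditions on non-smooth kernels, and covered the fractional derivatives of the Poisson kernel. They need $\wh\psi$ to have more than $n+\max\{\frac np,\frac nq\}$ derivatives away from the origin. Sato's conditions for $H^p$ in \cite{Sa2} are of the same kind. On $L^p$, H\"ormander \cite[Theorem 3.8]{H} proved the converse inequality for the $g$-function, provided that it is bounded on every $L^p$, $1<p<\infty$, and that $\int_0^\infty|\wh\psi(t\xi)|^2\frac{dt}t$ is continuous and positive. Sato \cite{Sa1} extended this to weighted spaces and, for more regular kernels, to $H^p$ with $p$ near $1$.

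For Besov spaces with $p\ge1$, it has been understood since Shapiro \cite{Sh} that Wiener's lemma removes the need for regularity. That argument does not pass to $\F$. The inverse it produces is merely integrable, and the dilates of an integrable function need not satisfy a vector-valued inequality.

We use the following setting throughout. Let $\ell\ge0$, and let $\psi$ be a complex measure with $\int(1+|x|)^\ell\,d|\psi|<\infty$. The choice $\ell=0$ admits every finite measure. As in \cite{BC}, $f\in\s'$ has \emph{growth $\ell$} if $h*f=O(|x|^\ell)$ for all $h\in\s$, and is a \emph{bounded distribution} if $\ell=0$. The distribution $\psi_t*f$ is then defined by $h*(\psi_t*f)=\psi_t*(h*f)$. Let
$$G_\psi f(x)=\Big(\int_0^\infty\big(t^{-\alpha}m_t(\psi_t*f)(x)\big)^q\,\frac{dt}t\Big)^{1/q},$$
with the usual change if $q=\infty$, where $m_t(u)(x)$ is one of
$$|u(x)|,\qquad \sup_{s>0}|\Phi_s*u(x)|,\qquad \Big(\frac1{|B(x,t)|}\int_{B(x,t)}|u|^{\bar q}\Big)^{1/\bar q},\quad \bar q=\max\{1,q\}.$$
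We denote the three resulting functionals by $g_\psi$, $g^+_\psi$ and $S_\psi$, and often drop the subscript. The first is the vertical $g$-function, the second is the continuous form of the functional in \cite[Theorem 1.2]{BC}, and the third is the Lusin area function. We set $gf=Sf\equiv\infty$ unless $\psi_t*f$ is a function. We say that $G$ \emph{characterises} $\F$ if both the direct and the converse inequality hold:
\begin{align}
\|Gf\|_p&\ls\|f\|_{\F}&&\text{for all }f\in\s_0,\tag{D}\\
\|f\|_{\F}&\ls\|Gf\|_p&&\text{for all $f$ of growth }\ell.\tag{C}
\end{align}
Remark \ref{rem-ext} extends (D) for $g^+$ to all of $\F$.

We begin with the necessary direction.

\begin{theorem}\label{thm-nec}
Let $\alpha\in\RR$, $0<p<\infty$ and $0<q\le\infty$, and assume that $p<1$ or $q\le1$. Let $r=\min\{p,q\}$ and $G\in\{g,g^+,S\}$.
\begin{enumerate}
\item[(i)] If $q\le2$, then \textup{(D)} holds if and only if $G\q\in L^r$. The best constant is comparable to $\|G\q\|_r$, uniformly in $\psi$.
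\item[(ii)] If $q>2$, then \textup{(D)} holds if and only if $G\q\in L^p$ and $\|Gf\|_q\ls\|f\|_{\dot B^\alpha_{q,q}}$ on $\s_0$.
\end{enumerate}
Moreover $\|g\q\|_r\approx\|g^+\q\|_r$.
\end{theorem}

In the sufficient direction, the Tauberian condition turns out to be the only obstruction.

\begin{theorem}\label{thm-suf}
Let $\alpha\in\RR$, $0<p<\infty$ and $0<q\le\infty$.
\begin{enumerate}
\item[(i)] If $p>1$, $q\ge1$ and $G\in\{g,g^+,S\}$, then \textup{(C)} holds if and only if \textup{(T)} holds.
\item[(ii)] For all $p$ and $q$, the functional $G\in\{g^+,S\}$ characterises $\F$ if and only if \textup{(D)} and \textup{(T)} hold.
\end{enumerate}
\end{theorem}

Part (i) appears to be new even for the classical $g$-function. It says that for \emph{every} $\psi\in L^1$ satisfying (T),
$$\|f\|_p\ls\Big\|\Big(\int_0^\infty|\psi_t*f|^2\frac{dt}t\Big)^{1/2}\Big\|_p,\qquad f\in L^p,\quad 1<p<\infty,$$
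whether or not the square function is bounded. The two theorems together give an explicit answer in a range that includes every $H^p$ with $p<1$.

\begin{corollary}\label{cor-main}
Let $q\le2$, assume that $p<1$ or $q\le1$, and let $r=\min\{p,q\}$.
\begin{enumerate}
\item[(i)] The functional $G\in\{g^+,S\}$ characterises $\F$ if and only if \textup{(T)} holds and $G\q\in L^r$.
\item[(ii)] If $S$ characterises $\F$, then also $\|gf\|_p\approx\|f\|_{\F}$ for $f\in\s_0$.
\end{enumerate}
\end{corollary}

The test is easy to apply. For the Poisson like kernel $\wh\psi=|\xi|^\beta e^{-|\xi|}$, $\beta\ge 0$, it is passed exactly when $\beta>\alpha$. For the Haar function on $\RR$, with $\alpha=0$ and $q=2$, we have $g\q(x)\approx|x|^{-3/2}$ at infinity. This gives the classical range $p>\frac23$ for the Marcinkiewicz integral (see \cite{Sa1}).

\begin{remark}
(i) The Besov condition in Theorem \ref{thm-nec}(ii) cannot be dropped in general. If $\psi=\Phi$, $\alpha=0$ and $q=\infty$, then $g\q\in L^p$, but $gf\ge|f|$ is not controlled by the $\dot B^0_{\infty,\infty}$ norm.

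(ii) Theorem \ref{thm-suf}(ii) is false for $g$. Let $n=1$, $\psi=\delta_0-\delta_1$, $p=q<1$ and $0<\alpha<\min\{1,\frac1p-1\}$. Then (T) holds, and so does (D) by Theorem \ref{thm-nec}. However $\|g\Phi_\ep\|_p=C\ep^{1/p-1-\alpha}\to0$, while $\q*\Phi_\ep=\q$ for small $\ep$.

(iii) Theorem \ref{thm-suf}(i) is false if $p<1$ and $n\ge2$. Let $\omega(\xi)=(|\xi_1|/|\xi|)^\ep$ with $0<\ep<\min\{1,\frac1p-1\}$. By Wiener's lemma, $\wh\psi=\wh\q/(1+\omega)$ defines a Tauberian $\psi\in L^1$. Take $\wh h=|\xi|^\ep\wh h_1(\xi_1)\wh h_2(\xi')$, where $\wh h_1\in C_c^\infty(\RR)$, $\wh h_1(0)=1$ and $0\ne h_2\in\s_0(\RR^{n-1})$. If $\wh f=(1+\omega)\wh h$, then $G_\psi f=G_\q h\in L^p$. But $f$ decays only like $|x_1|^{-1-\ep}$, so $f\notin\F$.

(iv) We do not describe (D) explicitly when $p\ge1$ and $q>1$. That problem contains the boundedness of Marcinkiewicz integrals with rough kernels. We also do not treat $p=\infty$, or the dyadic sums on which \cite{BC} concentrates. The continuous parameter is essential in our proofs.
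\end{remark}

Our main application concerns the maximal function
$$\N_\psi f(x)=\sup_{t>0}\|\psi_t*f\|_{L^\infty(B(x,t))}.$$
Fefferman and Stein \cite{FS2} proved that $\N_\psi$ characterises $H^p$ when $\int\psi\ne0$ and $\psi$ is sufficiently regular. Weiss \cite{W} asked what happens for rougher kernels. Uchiyama and Wilson \cite{UW} showed that on the line, the space $\{f\in L^1:\N_\psi f\in L^1\}$ can be non-trivial and still differ from $H^1$. For $p<1$ there is a simple criterion.

\begin{theorem}\label{thm-hardy}
Let $0<p<1$, and let $\psi\in L^1$ with $\int\psi\ne0$. Then $\|\N_\psi f\|_p\approx\|f\|_{H^p}$ for all bounded distributions $f$ if and only if $\N_\psi\q\in L^p$. If $\psi$ has compact support, this happens if and only if $\psi\in B^{n/p-n}_{\infty,p}$, that is,
$$\sum_{k\ge0}2^{kn(1-p)}\|\q_{(k)}*\psi\|_\infty^p<\infty .$$
\end{theorem}

The proofs rest on one observation. As $t$ varies, the part of $\psi$ near a point $y$ moves along the ray through $y$, so a rough kernel acts through averages over segments. For exponents above $1$ these averages are bounded uniformly in $y$, as in the method of rotations of Calder\'on and Zygmund \cite{CZ}. For $p<1$ the segments produced by an atom overlap, and this gives a geometric gain (Lemma \ref{lem-far}). We combine these facts with an approximate Calder\'on formula, whose proof adapts Newman's proof of Wiener's lemma \cite{N} and uses a compactness argument in the manner of Pitt \cite{Pi}. The need for $L^q$ in Theorem \ref{thm-nec} when $q<p$ is a phenomenon found by Christ and Seeger \cite{CS} for band-limited kernels. Characterisations by one test function are known for radial multipliers \cite{HNS}.

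Section \ref{sec-pre} collects preliminary results, Section \ref{sec-max} proves the maximal inequalities, and Section \ref{sec-cal} contains the approximate Calder\'on formula. The main results are proved in Section \ref{sec-proofs}.

\section{Preliminary Results}\label{sec-pre}

From now on $\rho=\min\{1,q\}$, and $N$ denotes a large integer. The functional $G^\rho$ is subadditive, and
\begin{equation}\label{scale}
G[f(\lambda\cdot+z)](x)=\lambda^\alpha Gf(\lambda x+z),\qquad\lambda>0,\ z\in\RR^n.
\end{equation}
Fix $0<\sigma<\min\{p,q,1\}$ with $n/\sigma>\ell$. Let $M$ be the Hardy-Littlewood maximal operator, and put
$$M_\sigma u=(M|u|^\sigma)^{1/\sigma},\qquad \Pe_tu(x)=\sup_y\frac{|u(x-y)|}{(1+|y|/t)^{n/\sigma}}.$$
We use three classical facts; see \cite{FS1,P,T}.
\begin{enumerate}
\item[(A)] If $u=O(|x|^\ell)$ has spectrum in $\{|\xi|\le C/t\}$, then $\Pe_tu\ls M_\sigma u$.
\item[(B)] For $1<p_0<\infty$ and $1<q_0\le\infty$, $M$ is bounded on $L^{p_0}(\ell^{q_0})$ and on $L^{p_0}(L^{q_0}(\frac{dt}t))$. Hence $M_\sigma$ is bounded on $L^p(\ell^q)$ and $L^p(L^q(\frac{dt}t))$.
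\item[(C$'$)] If $K\in L^1$ and $u\in L^\infty$ have spectra in a fixed ball and $0<s\le1$, then $|K*u|^s\ls|K|^s*|u|^s$.
\end{enumerate}

For a sequence $a=(a_k)_{k\in\ZZ}$ of functions, let $a^\flat_k(x)=\sup_Q|a_k|$, where $Q$ is the dyadic cube of side $2^{-k}$ containing $x$. Let $X=X_{p,q}$ be the space with quasi-norm $\|a\|_X=\|(a_k^\flat)\|_{L^p(\ell^q)}$. Let $X^c$ consist of the finite sequences of bounded functions with compact support. By (A) and (B),
\begin{equation}\label{band}
\|a\|_X\approx\|a\|_{L^p(\ell^q)}
\end{equation}
if each $a_k$ is $O(|x|^\ell)$ and has spectrum in $\{|\xi|\le C2^k\}$. For $h\in\s$ we have $\Pe_{2^{-k}}(h_{(k)}*a_k)\ls M_\sigma a_k^\flat$. It follows that
\begin{equation}\label{synth}
\|(h_{(k)}*a_k)\|_X\ls\|(1+|\cdot|)^Nh\|_\infty\|a\|_X,\qquad
\Big\|\sum_k2^{-k\alpha}h_{(k)}*a_k\Big\|_{\F}\ls\|a\|_X,
\end{equation}
where the second estimate is for $h\in\s_0$ and $a\in X^c$.

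Put $\T a=\sum_k2^{-k\alpha}\q_{(k)}*a_k$. Then (D) is equivalent to
\begin{equation}\label{DX}
\|G\T a\|_p\ls\|a\|_X,\qquad a\in X^c.
\end{equation}
One implication is \eqref{synth}. For the other, take $a_k=2^{k\alpha}1_{B(0,R)}\,\q_{(k)}*f$, let $R\to\infty$, and use \eqref{band} and Fatou's lemma.

For a kernel $K$, let $K^\circ(x)=\sup_{|z|\le\sqrt n}|K(x+z)|$. Splitting $a_k$ over the cubes of side $2^{-k}$ gives
\begin{equation}\label{Kpoint}
|K_{(k)}*a_k(x)|^\rho\le\int a_k^\flat(x-2^{-k}y)^\rho K^\circ(y)^\rho\,dy.
\end{equation}
In particular
\begin{equation}\label{Kqq}
\|(K_{(k)}*a_k)\|_{L^q(\ell^q)}\le\|K^\circ\|_\rho\|a\|_{X_{q,q}}.
\end{equation}

We call $a\in X^c$ a \emph{unit atom} if it is supported in $Q_0=[0,1)^n$, $a_k=0$ for $k<0$, and $\|(a^\flat_k(x))\|_{\ell^q}\le1$ for all $x$. The next lemma is the atomic decomposition of Frazier and Jawerth \cite{FJ}.

\begin{lemma}\label{lem-atom}
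Let $p\le\rho$. To prove \eqref{DX}, or the estimate $\|(K_{(k)}*a_k)\|_{L^p(\ell^q)}\ls\|a\|_X$ on $X^c$, it suffices to consider unit atoms.
\end{lemma}

\begin{proof}
For a dyadic cube $Q$ of side $2^{-k}$, let $U_Q$ be the constant value of $\|(a^\flat_j)_{j\le k}\|_{\ell^q}$ on $Q$. Let $i\in\ZZ$, and let $R$ be a maximal cube with $U_R>2^i$. Define $a^{i,R}$ by keeping the pieces $a_k1_Q$ with $Q\subset R$ and $U_Q\le2^{i+1}$. Then $a$ is the finite sum of the $a^{i,R}$, and $2^{-i-1}a^{i,R}$ is a rescaled unit atom. Also $\sum_{i,R}2^{ip}|R|\ls\|a\|_X^p$. Now use scaling and the $p$-triangle inequality.
\end{proof}

A \emph{bounded family} is a bounded subset $\B$ of $\s$ whose elements have spectra in one compact subset of $\RR^n\setminus\{0\}$. For such a family, and for a function $w\ge0$, define
\begin{align*}
G^\B(x)&=\Big\|t^{-\alpha}\sup_{h\in\B}m_t(\psi_t*h)(x)\Big\|_{L^q(dt/t)},\\
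w^\sharp(x)&=\sup\big\{w(\tau x+z):\tfrac12\le\tau\le2,\ |z|\le\sqrt n\big\}.
\end{align*}

\begin{lemma}\label{lem-grand}
Let $0<r\le\rho$ and $w=G^\B$. For $r\le s\le\infty$, the $L^s$ quasi-norms of $w$, $w^\sharp$ and $w^{\sharp\sharp}$ are $\ls\|G\q\|_r$, uniformly in $\psi$.
\end{lemma}

\begin{proof}
By Poisson summation, each $h\in\B$ satisfies
$$h=\sum_k\sum_{z\in\ZZ^n}(\q_{(k)}*h)(2^{-k}z)\,\q(2^k\cdot-z).$$
Here $k$ runs over a fixed finite set, and the coefficients are $O((1+|z|)^{-N})$ uniformly on $\B$. Hence $w(x)^r\ls\sum_{k,z}(1+|z|)^{-Nr}G\q(2^kx-z)^r$, and so $\|w\|_r\ls\|G\q\|_r$.

By \eqref{scale}, $w^\sharp\ls G^{\B'}$, where $\B'$ is the bounded family of all $h(\tau\cdot+z)$ with $h\in\B$ and $\tau,z$ as above. This handles $w^\sharp$, and by iteration $w^{\sharp\sharp}$, in $L^r$. Finally $\|w\|_\infty\ls\|w^\sharp\|_r$, and the same applies to the iterates.
\end{proof}

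\begin{lemma}\label{lem-dec}
Assume \textup{(D)}. Let $f^1,\dots,f^L\in\s_0$, and let $I_1,\dots,I_L\subset(0,\infty)$ be disjoint intervals. Put $Y_i=\|t^{-\alpha}m_t(\psi_t*f^i)\|_{L^q(I_i,dt/t)}$. Then
$$\|(Y_i)\|_{L^p(\ell^q)}\ls\max_{\ep_i=\pm1}\Big\|\sum_i\ep_if^i\Big\|_{\F}.$$
\end{lemma}

\begin{proof}
Let $f^\ep=\sum\ep_if^i$ with random signs. Changing the $i$th sign shows that, at each $(x,t)$, we have $m_t(\psi_t*f^\ep)\ge m_t(\psi_t*f^i)$ with probability at least $\frac12$. So $m_t(\psi_t*f^i)^\sigma\le2\,\mathbb E\,m_t(\psi_t*f^\ep)^\sigma$ for every $i$. Apply Minkowski's inequality in $L^{p/\sigma}(L^{q/\sigma})$, and then (D).
\end{proof}

\section{Maximal Inequalities}\label{sec-max}

The first lemma reduces the converse inequality to band-limited kernels. Let $S^1\le S$ be the area function with $\bar q$ replaced by $1$.

\begin{lemma}\label{lem-red}
Let $c>0$ and $\theta=\Phi_c*\psi$. Suppose that $G\in\{g^+,S^1,S\}$, or that $G=g$ with $p>1$ and $q\ge1$. Then for $f$ of growth $\ell$,
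$$\big\|t^{-\alpha}\Pe_t(\theta_t*f)\big\|_{L^p(L^q(dt/t))}\ls\|g_\theta f\|_p\ls\|G_\psi f\|_p .$$
\end{lemma}

\begin{proof}
The first inequality follows from (A) and (B), and the second is trivial for $g^+$. In the other cases we use $|\theta_t*f|\le|\Phi_{ct}|*|\psi_t*f|$. For $G=g$ the result then follows from (B) if $q>1$, and by duality with $M$ if $q=1$.

For $S^1$, let $m^1_t(u)(x)$ be the mean of $|u|$ over $B(x,t)$. The mean of $|u|$ over $B(y,t/2)$ is at most $2^nm_t^1(u)(y')$ for every $y'\in B(y,t/2)$. It is therefore $\ls(1+|x-y|/t)^{n/\sigma}M_\sigma(m^1_t(u))(x)$. Covering $\RR^n$ by such balls, we get
\begin{equation}\label{areapt}
|h_t|*|u|\ls M_\sigma(m_t^1(u)),
\end{equation}
uniformly for $h$ in a bounded subset of $\s$. Now apply (B).
\end{proof}

We next turn to the averages along rays,
$$A^y_kF(x)=\int_1^2F(x-2^{-k}\tau y)\,d\tau,\qquad y\in\RR^n.$$

\begin{lemma}\label{lem-ray}
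Suppose that $1<p_0<\infty$ and $1\le q_0\le\infty$, or that $p_0=q_0=1$. Then $(F_k)\mapsto(A^y_kF_k)$ is bounded on $L^{p_0}(\ell^{q_0})$, uniformly in $y$.
\end{lemma}

\begin{proof}
Both $A^y_k$ and its adjoint are dominated by a fixed multiple of the one-dimensional maximal operator $M_y$ on lines parallel to $y$. If $q_0>1$, apply (B) on each line. If $q_0=1$, then for non-negative $F_k$ and $H$ we have $\int H\sum_kA^y_kF_k\ls\int M_yH\sum_kF_k$. Since $M_y$ is bounded on $L^{p_0'}$, the result follows.
\end{proof}

For exponents below $1$ we have the following substitute.

\begin{lemma}\label{lem-far}
Let $0<\gamma<1$ and $R\ge1$. Suppose that $H,W\ge0$ satisfy $\int_1^2H(x/\tau)\,d\tau\le W(x)$. Then for $k\ge0$,
$$\int_{|x|>4R}\Big(\int_{|x-2^{-k}y|\le R}H(y)\,dy\Big)^\gamma dx\le C_R\,2^{-k(1-\gamma)}\|W^\sharp\|_\gamma^\gamma .$$
\end{lemma}

\begin{proof}
Put $L=2^kR$ and $H_L=H*1_{B(0,L)}$. After rescaling, we must show that
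$$J:=\int_{|x|>4L}H_L^\gamma\ls L^{n-1+\gamma}\|W^\sharp\|^\gamma_\gamma .$$
For $1\le\tau\le2$ we have $J\le\int_{|x|>4L}H_L(x/\tau)^\gamma dx$ and $H_L(x/\tau)\le\int_{B(x,2L)}H(y/\tau)\,dy$. Averaging in $\tau$ and using Jensen's inequality gives
$$J\le\int_{|x|>4L}\Big(\int_{B(x,2L)}W\Big)^\gamma dx .$$

Let $|x|>4L$ and $y\in B(x,2L)$, so that $|y|\ge2L$. Then $W(y)\le W^\sharp(y')$ at every point $y'=y+sy/|y|+z$ with $0\le s\le L$ and $|z|\le1$. These points form a tube of measure $\gtrsim L$ inside $B(x,4L)$. Thus, with $I(x)=\int_{B(x,4L)}(W^\sharp)^\gamma$, we have $W^\gamma\ls I(x)/L$ on $B(x,2L)$. It follows that
$$\Big(\int_{B(x,2L)}W\Big)^\gamma\le\Big(\sup_{B(x,2L)}W^{1-\gamma}\cdot I(x)\Big)^\gamma\ls L^{\gamma-1}I(x).$$
Integrating in $x$ completes the proof.
\end{proof}

\section{An Approximate Calder\'on Formula}\label{sec-cal}

Let $\Omega=\{\frac18<|\xi|<16\}$. In this section every kernel $K$ is integrable, with spectrum a compact subset of $\Omega$, and $\s(\Omega)$ denotes the Schwartz functions of this kind. Fix $\zeta\in\s$ with compact spectrum and $\zeta(0)=1$, and put $K^\ep=K\zeta(\ep\,\cdot)$. Then $K^\ep\in\s(\Omega)$ for small $\ep$.

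Let $\|K\|_\M$ be the norm of $a\mapsto(K_{(k)}*a_k)$ as a map from $X^c$ to $X$. By truncation and Fatou's lemma, the same bound holds on all of $X$. Hence $\|K*K'\|_\M\le\|K\|_\M\|K'\|_\M$.

\begin{lemma}\label{lem-pitt}
Let $p\le1$ and $p<q$. If $\|K\|_\M<\infty$, then $\|K-K^\ep\|_\M\to0$ as $\ep\to0$.
\end{lemma}

\begin{proof}
Write $Ta=(K_{(k)}*a_k)_k$, and let
$$\eta(R)=\sup_a\int_{|x|>R}\|Ta(x)\|_{\ell^q}^p\,dx,$$
where $a$ runs over the unit atoms. We first show that $\eta(R)\to0$. If not, there are $\delta>0$, unit atoms $a^1,a^2,\dots$ and disjoint annuli $E_i$ with $\int_{E_i}\|Ta^i\|_{\ell^q}^p>\delta$.

Suppose that $p<1$, so that $p<\rho$. Let $a^\ep=\sum_{i\le L}\ep_ia^i$ with random signs. Then $\|a^\ep\|^p_X\le L^{p/\rho}$. Changing the $i$th sign gives $\mathbb E\|Ta^\ep(x)\|^p_{\ell^q}\ge\frac12\|Ta^i(x)\|^p_{\ell^q}$. Therefore $L\delta\ls L^{p/\rho}$, which is impossible for large $L$.

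Suppose next that $p=1<q$. Choose finite sequences $h^i$ supported in $E_i$, with $\|h^i(x)\|_{\ell^{q'}}\le1$ and $\sum_k\int(K_{(k)}*a^i_k)h^i_k>\delta$. Let $\mu^i_k(y)=\int K_{(k)}(x-y)h^i_k(x)\,dx$. Multiplying the entries of a unit atom by unimodular functions gives another unit atom. Since the $E_i$ are disjoint, it follows that
$$\sum_k\int|b_k|\Big|\sum_{i\le L}\ep_i\mu_k^i\Big|\ls1$$
for all unit atoms $b$ and all signs. By Khintchine's inequality, $\sum_k\int|b_k|(\sum_{i\le L}|\mu^i_k|^2)^{1/2}\ls1$.

Let $s=\min\{q,2\}>1$. By Minkowski's inequality, $b_k=L^{-1/s}(\sum_{i\le L}|a^i_k|^2)^{1/2}$ defines a unit atom. The Cauchy-Schwarz inequality now gives
$$L\delta\le\sum_k\int\sum_{i\le L}|a^i_k||\mu^i_k|\ls L^{1/s},$$
which is again impossible. Thus $\eta(R)\to0$.

Now let $a$ be a unit atom, and let $|x|>R\ge10\sqrt n$. On $[-1,2]^n$, each derivative of $y\mapsto1-\zeta(\ep2^k(x-y))$ is bounded uniformly in $\ep$, $k$ and $x$. Multiply this function by a cut-off which equals $1$ on $Q_0$, and expand in a Fourier series. With $e_j(y)=e^{2\pi ij\cdot y/3}$, we obtain
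$$|(K-K^\ep)_{(k)}*a_k(x)|\ls\sum_{j\in\ZZ^n}(1+|j|)^{-N}|K_{(k)}*(e_ja_k)(x)|.$$
Each $(e_ja_k)_k$ is a unit atom. So the region $|x|>R$ contributes $O(\eta(R))$ to $\|((K-K^\ep)_{(k)}*a_k)\|_{L^p(\ell^q)}^p$, uniformly in $\ep$.

By H\"older's inequality and \eqref{Kqq}, the region $|x|\le R$ contributes at most $C_R\|(K-K^\ep)^\circ\|_\rho^p$. Applying $T$ to one Schwartz function whose Fourier transform is $1$ on $\Omega$ shows that $K^\circ\in L^p$, and hence $K^\circ\in L^\rho$. So this contribution tends to $0$ with $\ep$, by dominated convergence. The result follows from Lemma \ref{lem-atom} and \eqref{band}.
\end{proof}

Put $\|K\|_{L^1_\ell}=\int(1+|x|)^\ell|K|$. We use two convolution algebras of kernels, defined by the quasi-norms
$$\|K\|_{\A_1}=\max\{\|K\|_\rho,\|K\|_{L^1_\ell}\},\qquad\|K\|_{\A_2}=\max\{\|K\|_\M,\|K\|_{L^1_\ell}\}.$$
The second is used only when $p\le1$ and $p<q$. In each algebra:
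\begin{enumerate}
\item[(a)] $\|\cdot\|^\sigma$ is subadditive, $\|K*K'\|\le C_0\|K\|\|K'\|$, and $\|\wh K\|_\infty\le\|K\|$;
\item[(b)] $\s(\Omega)$ is dense, and $\|K\|\ls\|\wh K\|_{C^N}$ on $\s(\Omega)$.
\end{enumerate}
For $\A_1$ this follows from (C$'$) and dominated convergence. For $\A_2$ it follows from \eqref{synth} and Lemma \ref{lem-pitt}.

Fix $\chi\in\s(\Omega)$ with spectrum in $\Omega_0=\{\frac14\le|\xi|\le8\}$ and $\wh\chi=1$ on $\{\frac12\le|\xi|\le4\}$.

\begin{proposition}\label{prop-cal}
Let $\A$ be $\A_1$ or $\A_2$. Let $\psi^1,\dots,\psi^L$ be finite measures such that $\sum_i|\wh{\psi^i}|>0$ on $\Omega_0$, and $\psi^i*h\in\A$ for all $h\in\s(\Omega)$. Then for every $\ep>0$ there are $\kappa^i\in\s(\Omega)$ and $e\in\A$ with
$$\chi=\sum_i\kappa^i*\psi^i+e,\qquad\|e\|_\A<\ep .$$
\end{proposition}

\begin{proof}
Approximating $\overline{\wh{\psi^i}}/\sum_j|\wh{\psi^j}|^2$ uniformly on $\Omega_0$, we find $\beta^i\in\s(\Omega)$ such that $B=\sum_i\beta^i*\psi^i$ satisfies $|1-\wh B|\le\frac14$ on $\Omega_0$. Take $\chi'\in\s(\Omega)$ with $\wh{\chi'}=1$ on $\Omega_0$, and let $d=\chi'-B\in\A$.

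Write $d=d_0+d_1$, with $d_0\in\s(\Omega)$ and $\|d_1\|\le\delta$, where $\delta\le\frac14$ and $C_0\delta\le\frac14$. Then $|\wh{d_0}|\le\frac12$ on $\Omega_0$, so (b) gives $\|\chi*d_0^{*j}\|\ls(1+j)^N2^{-j}$. By (a) and the binomial theorem,
$$\|\chi*d^{*J}\|\ls(1+J)^{N+1/\sigma}\big(\tfrac12+C_0\delta\big)^J\to0 .$$
Let $K=\sum_{0\le j<J}\chi*d^{*j}\in\A$. Since $\wh B=1-\wh d$ on $\Omega_0$, we have $\chi=K*B+\chi*d^{*J}$. Take $J$ large, approximate $K$ in $\A$ by $K'\in\s(\Omega)$, and put $\kappa^i=K'*\beta^i$.
\end{proof}

The point of the proposition is that the $\kappa^i$ are Schwartz functions. All the roughness is confined to the small term $e$.

\section{Proof of Characterisation Theorems}\label{sec-proofs}

\subsection{Necessary Conditions}

The next lemma is close to \cite[Theorem 1.1]{CS}. We replace the random construction used there by the ergodic theorem.

\begin{lemma}\label{lem-trans}
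Let $G\in\{g,S\}$. If \textup{(D)} holds, then $\|Gf\|_q\ls\|f\|_{\dot B^\alpha_{q,q}}$ on $\s_0$, with a comparable constant.
\end{lemma}

\begin{proof}
It suffices to prove \eqref{DX} with $p$ replaced by $q$. Let $a\in X^c$ with $a_k=0$ for $|k|>k_0$. Let $R\ge2^{k_0}$ be a power of $2$ such that $a$ is supported in $Q_R=[-R,R)^n$, and let $\tilde a$ be the $2R\ZZ^n$-periodic extension of $a$. For $T>1$ define the bounded periodic functions
$$A=\|(\tilde a^\flat_k)\|_{\ell^q},\qquad Y=\|t^{-\alpha}m_t(\psi_t*\T\tilde a)\|_{L^q([1/T,T],dt/t)}.$$
Note that $Y$ is continuous.

Choose $\Lambda=2^J>T^2$ with $J>2k_0$. For $i\ge1$, let $b^i\in X^c$ have the entries $b^i_{k+Ji}=1_{Q_0}\tilde a_k(\Lambda^i\cdot)$. Define $Y_i$ as in Lemma \ref{lem-dec}, with $f^i=\T b^i$ and $I_i=\Lambda^{-i}[1/T,T]$. That lemma and \eqref{synth} give
$$\|(Y_i)_{i\le L}\|_{L^p(Q_0;\ell^q)}\ls\|(A(\Lambda^i\cdot))_{i\le L}\|_{L^p(Q_0;\ell^q)}.$$
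If $x$ is interior to $Q_0$, the distance from $\Lambda^ix$ to the boundary of $\Lambda^iQ_0$ tends to infinity. As $\psi$ is finite, \eqref{scale} shows that $Y_i(x)-Y(\Lambda^ix)\to0$.

The map $x\mapsto\Lambda x$ is ergodic on $\RR^n/2R\ZZ^n$. Divide by $L^{1/q}$ and let $L\to\infty$. Birkhoff's theorem, or the density of almost every orbit if $q=\infty$, yields
$$\|Y\|_{L^q(Q_R)}\ls\|A\|_{L^q(Q_R)}=\|a\|_{X_{q,q}}.$$
As $R\to\infty$, we have $\T\tilde a\to\T a$ boundedly and locally uniformly. We conclude by Fatou's lemma, and then let $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-nec}]
Note that $r\le\rho$. We have $g\q\le g^+\q\le g^\B$ with $\B=\{\Phi_s*\q:s>0\}$, so the last assertion follows from Lemma \ref{lem-grand}. Also, by the maximal theorem and Fubini's theorem,
\begin{equation}\label{Gq}
\|Gf\|_q\approx\|gf\|_q,\qquad f\in\s_0,\quad q>1.
\end{equation}
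If (D) holds, then $G\q\in L^p$. The other necessary conditions follow from Lemma \ref{lem-trans}. For $g^+$ we apply that lemma to $g$, and use the two observations just made.

Now assume that $G\q\in L^r$. Let $\B$ consist of all $\q*b$ with $|b|\le1_{\{|x|\le\sqrt n\}}$, and let $w=G^\B$. Let $Q$ be a dyadic cube of side $2^{-k}$, and let $y\in Q$. Then $\q_{(k)}*(a_k1_Q)=a^\flat_k(y)\,h(2^k(\cdot-y))$ for some $h\in\B$. By \eqref{scale},
\begin{equation}\label{piece}
G\big(2^{-k\alpha}\q_{(k)}*(a_k1_Q)\big)(x)\le a_k^\flat(y)\,w(2^k(x-y)).
\end{equation}
Take $\rho$th powers, average over $y\in Q$, and sum over $Q$ and $k$. This gives
\begin{equation}\label{main}
G\T a(x)^\rho\le\sum_k\int a_k^\flat(x-2^{-k}y)^\rho\,w(y)^\rho\,dy .
\end{equation}

\emph{The case $q\le\min\{p,1\}$.} Replace $y$ by $\tau y$ in \eqref{main}, and average over $1\le\tau\le2$. We get
$$(G\T a)^q\ls\int w^\sharp(y)^q\sum_kA^y_k\big[(a^\flat_k)^q\big]\,dy .$$
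Lemma \ref{lem-ray} with $(p_0,q_0)=(p/q,1)$ gives $\|G\T a\|_p\ls\|w^\sharp\|_q\|a\|_X$. By Lemma \ref{lem-grand}, this proves \eqref{DX}.

\emph{The case $p<\rho$.} We first claim that
\begin{equation}\label{besov}
\|Gf\|_q\ls\|f\|_{\dot B^\alpha_{q,q}},\qquad f\in\s_0.
\end{equation}
For $q>2$ this is assumed. For $q\le1$ it follows from the previous case, since $\|G\q\|_q\ls\|G\q\|_p$ by Lemma \ref{lem-grand}.

Let $1<q\le2$ and $f_k=\q_{(k)}*f$. Interpolation between $L^1$ and $L^2$ gives $\|\sum\q_{(k)}*u_k\|_q^q\ls\sum\|u_k\|_q^q$. Taking $u_k=\psi_t*f_k$ and using \eqref{Gq}, we obtain $\|Gf\|_q^q\ls\sum_k\|Gf_k\|_q^q$. Since $f_k=\chi_{(k)}*f_k$, Minkowski's inequality gives $Gf_k\le2^{k\alpha}(G\chi)_{(k)}*|f_k|$. As $\|G\chi\|_1\ls\|G\q\|_p$ by Lemma \ref{lem-grand}, the claim follows.

Now let $a$ be a unit atom. On $\{|x|\le4\sqrt n\}$, we bound $G\T a$ in $L^p$ by H\"older's inequality and \eqref{besov}. Outside this ball we use \eqref{main} and Lemma \ref{lem-far}, with $\gamma=p/\rho$, $H=w^\rho$ and $W=(w^\sharp)^\rho$. This gives
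$$\int_{|x|>4\sqrt n}(G\T a)^p\ls\sum_{k\ge0}2^{-k(1-\gamma)}\|w^{\sharp\sharp}\|_p^p\ls\|G\q\|_p^p .$$
Lemma \ref{lem-atom} now gives \eqref{DX}. When $q\le2$, every bound above is $\ls\|G\q\|_r$, uniformly in $\psi$.
\end{proof}

\begin{remark}\label{rem-ext}
Let $\ell>\alpha-\frac np$, and assume (D) for $g^+$. Then for each $f\in\F$ there is a polynomial $\pi$ such that $f-\pi$ has growth $\ell$ and $\|g^+(f-\pi)\|_p\ls\|f\|_{\F}$.

Indeed $f\in\dot B^{\alpha-n/p}_{\infty,\infty}$. By \cite[Theorem 2.2]{BC} there are polynomials $\pi$ and $\pi_J$, with $\deg\pi_J\le\alpha-\frac np$, such that
$$f^J=\pi_J+\sum_{|k|\le J}\q_{(k)}*\q_{(k)}*f\to f-\pi\quad\text{in }\s',$$
and $\sup_J|h*f^J|\ls(1+|x|)^\ell$ for each $h\in\s$. Suppose that the first non-zero moment of $\psi$ has order $d\le\alpha-\frac np$. Then $t^{-d}\psi_t*\q$ has a non-zero uniform limit as $t\to0$. Since $d<\alpha$, we get $g\q=\infty$ on an open set, contrary to (D). So $\psi_t*\pi_J=0$. Truncation in \eqref{DX} now gives $\|g^+f^J\|_p\ls\|f\|_{\F}$, and Fatou's lemma gives the claim.
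\end{remark}

\subsection{Sufficient Conditions}

\begin{proof}[Proof of Theorem \ref{thm-suf}]
If $\wh\psi(t\xi)=0$ for all $t>0$, where $\xi\ne0$, then $f=e^{ix\cdot\xi}$ has $Gf=0$. So (C) fails.

Assume (T). By compactness of the sphere, $\theta=\Phi_c*\psi$ satisfies (T) for small $c$. By Lemma \ref{lem-red}, (D) passes from $G_\psi$ to $g_\theta$, and (C) passes from $g_\theta$ to $G_\psi$. We may therefore assume that $\psi$ has compact spectrum and that $G=g$.

By compactness again, there are $t_1,\dots,t_L>0$ with $\sum_i|\wh\psi(t_i\xi)|>0$ on $\Omega_0$. Let $f$ have growth $\ell$, with $\|gf\|_p<\infty$, and put $f_k=\q_{(k)}*f$.

Suppose for the moment that $q<1$, so that (D) is assumed. Then $g\q\in L^r$ by Theorem \ref{thm-nec}, where $r=\min\{p,q\}$. Let $h\in\s(\Omega)$ and $K=\psi_{t_i}*h$. Since $K(x/\tau)=\tau^n\psi_{\tau t_i}*h_\tau(x)$, we have
\begin{equation}\label{Kray}
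\int_1^2K^\circ(x/\tau)^q\,d\tau\ls g^\B(x)^q,
\end{equation}
where $\B=\{h_\tau(\cdot+z):1\le\tau\le2,\ |z|\le2\sqrt n\}$. By Lemma \ref{lem-grand}, $K^\circ\in L^q$.

\smallskip
\emph{Case 1: $p>1$, or $q\le p\le1$.} We have $\psi_{t_i}*h\in\A_1$ for all $h\in\s(\Omega)$. This was just shown for $q<1$, and it needs no hypothesis for $q\ge1$. Apply Proposition \ref{prop-cal} with $\psi^i=\psi_{t_i}$ and a small $\ep$.

Let $1\le\tau\le2$ and $s=2^{-k}\tau$. Since $\chi_s*f_k=f_k$, we get
\begin{equation}\label{ident}
f_k=v_{k,\tau}+e_s*f_k,\qquad v_{k,\tau}=\sum_i\kappa^i_s*\q_{(k)}*\psi_{st_i}*f .
\end{equation}
We have $|v_{k,\tau}|\ls\sum_i\Pe_{st_i}(\psi_{st_i}*f)$. Let $V_k$ be the $L^q([1,2],d\tau)$ quasi-norm of this majorant. By (A) and (B),
$$\|(2^{k\alpha}V_k)\|_{L^p(\ell^q)}\ls\|gf\|_p .$$
Also $V_k(x)\ls V_k(x')$ when $|x-x'|\le2^{-k}$, so $V_k$ is bounded.

We claim that $f_k$ is bounded. For $0<\delta\le2^{-1+k}$, the quantity $C_\delta=\sup_x|f_k(x)|(1+\delta|x|)^{-\ell}$ is finite. For each $x$, choose $\tau$ with $|v_{k,\tau}(x)|\ls V_k(x)$. Then \eqref{ident} gives $C_\delta\le C\|V_k\|_\infty+\|e\|_{L^1_\ell}C_\delta$. If $\ep\le\frac12$, we may absorb the last term and let $\delta\to0$. This proves the claim.

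Now put $F_k=|f_k|^\rho$. Take $\rho$th powers in \eqref{ident}, apply (C$'$), and integrate in $\tau$. We obtain
$$F_k\le CV_k^\rho+\mathcal E_kF_k,\qquad\mathcal E_k=C\int|e(y)|^\rho A^y_k\,dy .$$
The pair $(p/\rho,q/\rho)$ is covered by Lemma \ref{lem-ray}. The constant in $\mathcal E_k$ does not depend on $\ep$. So for small $\ep$, the positive operator $(\mathcal E_k)$ has norm at most $\frac12$ on $L^{p/\rho}(\ell^{q/\rho})$, and each $\mathcal E_k$ has norm at most $\frac12$ on $L^\infty$. Since $F_k$ is bounded, iteration gives $F_k\le C\sum_{j\ge0}\mathcal E_k^jV_k^\rho$. Hence $\|f\|_{\F}\ls\|(2^{k\alpha}V_k)\|_{L^p(\ell^q)}$, which proves (C).

\smallskip
\emph{Case 2: $p\le1$ and $p<q$.} Here (D) is assumed. For a small $\delta\in(0,1)$, define
$$\psi^i=\frac1{\delta t_i}\int_{t_i}^{(1+\delta)t_i}\psi_s\,ds\quad\text{if }q\ge1,\qquad\qquad\psi^i=\psi_{t_i}\quad\text{if }q<1.$$
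Then $\sum_i|\wh{\psi^i}|>0$ on $\Omega_0$. Let $h\in\s(\Omega)$ and $K=\psi^i*h$. We check that $K\in\A_2$.

If $q\ge1$, put $I_k=2^{-k}[t_i,2t_i)$. H\"older's inequality gives, for every $u$ of growth $\ell$,
\begin{equation}\label{avg}
2^{k\alpha}|\psi^i_{(k)}*u|\ls\|t^{-\alpha}\psi_t*u\|_{L^q(I_k,dt/t)}.
\end{equation}
Take $u=2^{-k\alpha}h_{(k)}*a_k$. Lemma \ref{lem-dec}, \eqref{synth} and \eqref{band} then show that $\|K\|_\M<\infty$.

If $q<1$, let $a$ be a unit atom. On $\{|x|\le4\sqrt n\}$ we bound $(K_{(k)}*a_k)$ in $L^p(\ell^q)$ by H\"older's inequality and \eqref{Kqq}. Outside this ball we use \eqref{Kpoint} and Lemma \ref{lem-far}, with $\gamma=p/q$ and $H=(K^\circ)^q$. By \eqref{Kray} we may take $W=C(g^\B)^q$, and $W^\sharp\in L^\gamma$ by Lemma \ref{lem-grand}. Lemma \ref{lem-atom} and \eqref{band} give $\|K\|_\M<\infty$.

Apply Proposition \ref{prop-cal} in $\A_2$ with $\ep=\frac12$. We get
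$$f_k=v_k+e_{(k)}*f_k,\qquad v_k=\sum_i\kappa^i_{(k)}*\q_{(k)}*\psi^i_{(k)}*f.$$
Since $f_k=O(|x|^\ell)$ and $\|e\|_{L^1_\ell}\le\frac12$, we have $f_k=\sum_{j\ge0}(e^{*j})_{(k)}*v_k$ pointwise. Since $\|e\|_\M\le\frac12$, the $p$-triangle inequality, \eqref{synth} and \eqref{band} give
\begin{equation}\label{dyad}
\|f\|^p_{\F}\ls\|(2^{k\alpha}v_k)\|_X^p\ls\sum_i\big\|(2^{k\alpha}\psi^i_{(k)}*f)_k\big\|^p_{L^p(\ell^q)}.
\end{equation}
If $q\ge1$, then (C) follows from \eqref{avg} with $u=f$.

If $q<1$, apply \eqref{dyad} to $f(\tau\cdot)$ for $1\le\tau\le2$. These dilations change the quasi-norm of $f$ by a bounded factor, so
$$\|f\|^p_{\F}\ls\sum_i\int\Big(\sum_k2^{k\alpha q}|\psi_{2^{-k}\tau t_i}*f(x)|^q\Big)^{p/q}dx .$$
Integrate in $\tau$. As $p<q$, Jensen's inequality gives (C).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-main}]
Part (i) is immediate from the two theorems. For (ii), we first bound $g\q$ by $S\q$, using the argument of \cite{AHM}. Let $O=\{S\q>\lambda\}$. By the inequalities of H\"older and Fubini,
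$$\int_{\{M1_O\le1/2\}}(g\q)^q\ls\int_{O^c}(S\q)^q .$$
Hence $|\{g\q>\lambda\}|\ls|O|+\lambda^{-q}\int_{O^c}(S\q)^q$. Integrating in $\lambda$ gives $\|g\q\|_r\ls\|S\q\|_r$ when $r<q$, and the case $r=q$ follows from Fubini's theorem. Thus (D) holds for $g$.

For the converse, let $f\in\s_0$. The previous proof and Lemma \ref{lem-red} show that $\|f\|_{\F}\ls\|S^1f\|_p$. Write $\psi=\psi'+\psi''$ with $\psi'=\Phi_c*\psi$. The function $\psi''_t*\q=\psi_t*(\q-\Phi_{ct}*\q)$ vanishes for $t\le\frac1{2c}$, and the functions $\q-\Phi_s*\q$ form a bounded family. So $\|S_{\psi''}\q\|_r\to0$ as $c\to0$, by Lemma \ref{lem-grand} and dominated convergence.

Let $u=\psi_t*f$ and $\delta>0$. By Chebyshev's inequality, $|u|\ls\delta^{-1/\sigma}M_\sigma u(x)$ on $B(x,t)$, except on a set of measure at most $\delta|B(x,t)|$. On that set we split $u=\psi'_t*f+\psi''_t*f$. This gives
$$m^1_t(u)\ls\delta^{-1/\sigma}M_\sigma u+\delta\,\Pe_t(\psi'_t*f)+m^1_t(\psi''_t*f).$$
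By (B), Lemma \ref{lem-red} and Theorem \ref{thm-nec},
$$\|f\|_{\F}\ls\delta^{-1/\sigma}\|gf\|_p+\big(C_c\,\delta+\|S_{\psi''}\q\|_r\big)\|f\|_{\F}.$$
Choose first $c$ and then $\delta$ small, and absorb the last term.
\end{proof}

\subsection{Hardy Spaces}

On bounded functions, $\N_\psi$ is the functional $S_\psi$ with $\alpha=0$ and $q=\infty$, so the earlier lemmas apply to it.

\begin{proof}[Proof of Theorem \ref{thm-hardy}]
The condition $\N_\psi\q\in L^p$ is necessary because $\q\in H^p$. We now assume it, and normalise so that $\int\psi=1$.

\smallskip
\emph{Step 1: the direct inequality.} We show that for every $\theta\in L^1$,
\begin{equation}\label{hdir}
\|\N_\theta f\|_p\ls\big(\|\theta\|_1+\|\N_\theta\q\|_p\big)\|f\|_{H^p},
\end{equation}
with a constant independent of $\theta$.

Let $b$ be supported in the unit ball, with $|b|\le1$ and vanishing moments up to order $N$. Then $\N_\theta b\le\|\theta\|_1$, so we need only consider $|x|>8\sqrt n$. With $b_k=\q_{(k)}*b$, the series $b=\sum\q_{(k)}*b_k$ converges boundedly almost everywhere. So we may apply \eqref{piece} term by term.

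Write $b_k=b_k'+b_k''$, where $b'_k=1_{[-2,2)^n}b_k$ for $k\ge0$ and $b'_k=0$ for $k<0$. We have $|b''_k|\ls2^{-kN}(1+|x|)^{-N}$ for $k\ge0$, and $|b''_k|\ls2^{kN}(1+2^k|x|)^{-N}$ for $k<0$. Hence $\sum_k\|(b''_k)^\flat\|_p^p\ls1$. By \eqref{piece} and the $p$-triangle inequality, the terms $b''_k$ contribute $O(\|w\|_p^p)$ to $\|\N_\theta b\|_p^p$. By \eqref{main} and Lemma \ref{lem-far}, the terms $b'_k$ contribute $O(\|w^{\sharp\sharp}\|_p^p)$ on $\{|x|>8\sqrt n\}$. Lemma \ref{lem-grand} now gives \eqref{hdir} for $b$.

Every $f\in H^p$ is a sum $\sum\lambda_\nu b^\nu$ of translates of such atoms, dilated and normalised in $H^p$, with $\sum|\lambda_\nu|^p\ls\|f\|^p_{H^p}$; see \cite[Chapter III]{St}. Since $\|\theta_t*b^\nu\|_\infty\ls t^{-n/p}\|\N_\theta b^\nu\|_p$, the series $\sum\lambda_\nu\theta_t*b^\nu$ converges uniformly to $\theta_t*f$. This proves \eqref{hdir}.

\smallskip
\emph{Step 2: two small kernels.} Let $\B$ consist of $\chi$ and the functions $\Phi_t*\q(\cdot+z)$ with $t\le4$ and $|z|\le4$. Put
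$$\omega_\delta=\sup_{h\in\B}\ \sup_{0<s\le4\delta}|h-\psi_s*h|.$$
Then $\omega_\delta\to0$ uniformly as $\delta\to0$, and $\omega_\delta\ls(1+|x|)^{-N}+\N_\psi^\B$. So $\|\omega_\delta\|_p\to0$ by Lemma \ref{lem-grand}.

Let $e=\Phi-\psi_\delta*\Phi$ and $d=\chi-\psi_\delta*\chi$. Both tend to $0$ in $L^1$, and $|d|\le\omega_\delta$. Since $e_t*\q=0$ for $t\ge4$, we also have $\N_e\q\le\omega_\delta$. By \eqref{hdir} and (C$'$), we can fix $\delta$ so that $\|d\|_1\le\frac12$ and
\begin{equation}\label{small}
\|\N_eF\|_p^p\le\tfrac12\|F\|_{H^p}^p,\qquad\|d_{(k)}*u\|_p\le\tfrac12\|u\|_p .
\end{equation}
Here $F\in H^p$, and $u$ is any bounded function with spectrum in $\{|\xi|\le2^{k+1}\}$.

\smallskip
\emph{Step 3: the converse inequality.} Let $f$ be a bounded distribution with $\N_\psi f\in L^p$, and let $f_k=\q_{(k)}*f$. Iterating the identity
$$f_k=\q_{(k)}*\psi_{2^{-k}\delta}*f+d_{(k)}*f_k,$$
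and using \eqref{areapt} and \eqref{small}, we find that $\sup_k\|f_k\|_p\ls\|\N_\psi f\|_p$. In particular $\|f_k\|_\infty\ls2^{kn/p}$, and each $f_k$ vanishes at infinity.

Hence $\Phi_s*f=c+\sum_k\Phi_s*\q_{(k)}*f_k$, where the series converges uniformly and $c$ is a constant independent of $s$. The function $\Phi*\psi*f$ tends to $c$ at infinity, and lies in $L^p$ by \eqref{areapt}. So $c=0$, and $\Phi_s*f$ vanishes at infinity for every $s$.

Let $f^y=f-f(\cdot-y)$ and $F=\Phi_s*f^y$. By (A), $\|\q_{(k)}*f^y\|_p\ls2^k|y|\,\|f_k\|_p$ when $2^k|y|\le1$. So the series $\sum_k\q_{(k)}*\q_{(k)}*F$ converges absolutely in $H^p$, and $F\in H^p$. Since $\Phi_t*F=F$ for $t\le s/2$,
$$\sup_{t>0}|\Phi_t*F|\le\sup_{t\ge s/2}|\Phi_t*\Phi_s*\psi_{\delta t}*f^y|+\N_eF\le CM_\sigma(\N_\psi f^y)+\N_eF .$$
The last step uses \eqref{areapt}, and $C$ is independent of $s$ and $y$. By \eqref{small} we may absorb the final term, which gives $\|\Phi_s*f^y\|_{H^p}\ls\|\N_\psi f\|_p$. Let $s\to0$, and then $|y|\to\infty$. Fatou's lemma yields $\|f\|_{H^p}\ls\|\N_\psi f\|_p$.

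\smallskip
\emph{Step 4: compact support.} Let $c_k=\|\q_{(k)}*\psi\|_\infty$, so that $\|\psi_{2^k}*\q\|_\infty=2^{-kn}c_k$. Then $\N_\psi\q\ge2^{-kn-1}c_k$ on a ball $B_k$ of radius $2^k$. The sets $B_k\setminus\bigcup_{0\le j\le k-2}B_j$ have measure $\approx2^{kn}$ and bounded overlap. Hence $\sum_{k\ge0}2^{kn(1-p)}c_k^p\ls\|\N_\psi\q\|_p^p$.

Conversely, suppose that this sum is finite and that $\psi$ has compact support. The scales $t\le1$ contribute $O((1+|x|)^{-N})$ to $\N_\psi\q(x)$. For $k\ge0$, the scales $2^k\le t\le2^{k+1}$ contribute at most a constant multiple of
$$2^{-kn}\sum_{|j-k|\le2}c_j\,1_{\{|x|\le C2^k\}}+(2^k+|x|)^{-N}.$$
Summing the $p$th powers of the $L^p$ quasi-norms shows that $\N_\psi\q\in L^p$.
\end{proof}

\end{document}
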